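\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Positive tensors, cofactors, and approximation]{Divergence-free positive tensors that are not limits of sums of cofactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cofactor matrix of the Hessian of a convex function is positive semidefinite and divergence-free, and in the plane every tensor with these two properties is of this form. We show that in every dimension $n\ge 3$ there is a smooth, periodic, positive definite, divergence-free tensor that is not, even locally, a weak limit of sums of such cofactors. On the torus, it is not a limit of sums of mixed cofactors of $n-1$ different convex functions either, even if all finite covers of the torus are allowed. The example is a smoothing of an extremal balanced graph. The obstruction is that a mixed cofactor cannot carry an isolated line on a positive definite background.
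\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that convex functions do not generate the cone of divergence-free positive tensors in any dimension greater than two. We begin with the definitions, for which the basic reference is \cite{Serre}.

Let $\Omega$ be an open subset of $\R^n$, and write $U:W=\sum U_{ab}W_{ab}$ for square matrices $U$ and $W$. A \emph{divergence-free positive tensor}, or \emph{DPT}, on $\Omega$ is a Radon measure $A$ with values in the positive semidefinite symmetric $n\times n$ matrices such that
\[
\int \nabla X: dA=0 \quad \text{for all $X\in C_c^\infty(\Omega,\R^n)$}.
\]
The DPTs on $\Omega$ form a convex cone. We give it the \emph{weak topology}, defined by integration against smooth compactly supported matrix fields. Because of positivity, continuous compactly supported fields define the same topology.

There are two classical sources of examples. The first is discrete. If $\sigma$ is a segment or a line with unit direction $e$, we write $[\sigma]$ for $e\otimes e$ times the length measure on $\sigma$. Given a locally finite graph with straight edges $\sigma$ and weights $w_\sigma>0$, the tensor $\sum w_\sigma[\sigma]$ is a DPT precisely when the graph is \emph{balanced}: at each vertex, the weighted sum of the outgoing unit vectors is zero. The second source is convexity. If $u$ is a convex function, then the cofactor matrix $\Cof(u)$ of its Hessian is a DPT. Polarization gives the \emph{mixed cofactor}
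\[
\Cof(u_1,\ldots,u_{n-1})
\]
of $n-1$ convex functions, which is again a DPT. In the language of \cite{Lagerberg}, a DPT is a closed positive supercurrent of bidimension $(1,1)$, and a mixed cofactor is a product of $n-1$ closed positive supercurrents of bidegree $(1,1)$. Thus DPTs generalize tropical curves, and mixed cofactors generalize tropical complete intersections.

We consider two closed convex cones. The cone $\mathscr{S}(\Omega)$ is the weak closure of the set of finite sums of tensors $\Cof(u)$ with $u$ locally convex on $\Omega$. To define the second cone, let $u_1,\ldots,u_{n-1}$ be convex functions on $\R^n$ whose Hessians are periodic under a subgroup $\Lambda\subseteq\Z^n$ of finite index, and set
\[
A=\Cof(u_1,\ldots,u_{n-1}),\qquad A^\sharp=\frac{1}{[\Z^n:\Lambda]}\sum_{p\in\Z^n/\Lambda}A(\,\cdot+p).
\]
Up to a constant, $A^\sharp$ is the direct image on $\R^n/\Z^n$ of a complete intersection on a finite cover. The cone $\mathscr{M}$ is the weak closure of the set of finite sums of such tensors $A^\sharp$, where $\Lambda$ may vary from term to term. The problem is to decide the following statements:
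\begin{enumerate}
\item[(S)] Every DPT on a convex open set $\Omega\subseteq\R^n$ belongs to $\mathscr{S}(\Omega)$.
\item[(M)] Every $\Z^n$-periodic DPT on $\R^n$ belongs to $\mathscr{M}$.
\end{enumerate}
Both hold when $n=2$, where every DPT on a convex set is the cofactor of its Airy stress function. In Theorem \ref{Main} we show that both fail in all higher dimensions.

\begin{theorem}\label{Main-intro}
For every $n\ge 3$, there is a smooth, positive definite, $\Z^n$-periodic DPT $A$ on $\R^n$ with the following properties:
\begin{enumerate}[(1)]
\item The restriction of $A$ to some ball $B$ does not belong to $\mathscr{S}(B)$.
\item The tensor $A$ does not belong to $\mathscr{M}$.
\end{enumerate}
\end{theorem}

After a translation and a dilation, the first assertion shows that $\mathscr{S}(\Omega)$ is a proper subcone of the cone of DPTs for every nonempty open set $\Omega\subseteq \R^n$. Dually, cofactors of convex functions satisfy linear inequalities that are not consequences of positivity and of the vanishing of the divergence.

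\begin{corollary}\label{Dual-intro}
Let $\Omega\subseteq \R^n$ be a nonempty open set, where $n\ge3$. There is a smooth compactly supported field of symmetric matrices $\Phi$ on $\Omega$ such that
\[
\int \Phi: d\Cof(u)\ge 0\quad\text{for every locally convex function $u$ on $\Omega$},
\]
but $\Phi+\nabla X+(\nabla X)^{T}$ fails to be everywhere positive semidefinite for every vector field $X\in C_c^\infty(\Omega,\R^n)$.
\end{corollary}

The representation of stresses by potentials goes back to Airy and Maxwell, see \cite{Maxwell}. Cofactors of convex functions are the model examples in Serre's theory of compensated integrability \cite{Serre}, and they were used in \cite{DRT} to test the sharpness of that theory. For $n\ge3$ one does not expect a DPT to be a single cofactor, but this says nothing about sums and weak limits. Statements (S) and (M) are real counterparts of the problem of Lelong and Demailly on the approximation of positive closed currents \cite{Lelong,Demailly82}. Babaee and Huh \cite{BH} gave a negative answer to that problem in bidimension $(2,2)$ by exhibiting an extremal current that violates the Hodge index theorem; see also \cite{AB}. Their obstruction is the signature of an intersection form on a surface, and it is vacuous for one-dimensional objects such as DPTs. We know of no earlier answer to (S) or (M) for $n\ge3$, nor of a place where they are recorded as conjectures. We do not settle the local problem for sums of mixed cofactors, see Remark \ref{Open}.

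In Section \ref{SectionCofactor}, we construct the mixed cofactor of arbitrary convex functions. In Section \ref{SectionLine}, we prove the statement that serves as our obstruction.

\begin{theorem}\label{Line-intro}
Let $n\ge3$, let $A$ be the mixed cofactor of $n-1$ convex functions on $\R^n$, and let $L$ be a line with direction $e$. Suppose that, in a neighborhood of $L$, the difference $A-[L]$ has a locally bounded density. Then $A$ is a scalar measure times $e\otimes e$.
\end{theorem}

In particular, the identity matrix plus a periodic family of parallel lines is not a mixed cofactor. This tensor is a sum of two mixed cofactors, so it is not itself a counterexample. In Section \ref{SectionGraph}, we show that it is a limit of periodic balanced graphs $G_N$ that generate extremal rays of the cone of DPTs. An extremal tensor that is a limit of sums is also a limit of single terms. This use of Milman's converse to the Krein--Milman theorem is taken from \cite{Demailly82} and \cite[Proposition 5.10]{BH}.

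It remains to prevent the potentials of these single terms from escaping to infinity, which we do in Section \ref{SectionCompact}. For (S) we use the isoperimetric inequality and the minimum principle. For (M) we use Serre's inequality and Alexandrov's inequality for mixed discriminants, the linear form of the Hodge index theorem. The proof of Theorem \ref{Main-intro} is completed in Section \ref{SectionLast}.

\section{Construction of mixed cofactors}\label{SectionCofactor}

\subsection{}

Let $\mathrm{D}$ be the mixed discriminant of symmetric $n\times n$ matrices, normalized by $\mathrm{D}(U,\ldots,U)=\det U$. It is symmetric, multilinear, and nonnegative on positive semidefinite matrices \cite[Section 5.5]{Schneider}. We define a symmetric matrix $\Cof(U_1,\ldots,U_{n-1})$ by requiring that
\[
W:\Cof(U_1,\ldots,U_{n-1})=n\,\mathrm{D}(W,U_1,\ldots,U_{n-1})
\]
for all symmetric $W$. When all the $U_i$ are equal to $U$, this is the cofactor matrix of $U$. For smooth functions we set
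\[
\Cof(u_1,\ldots,u_{n-1})=\Cof(\nabla^2u_1,\ldots,\nabla^2u_{n-1}),\qquad \Cof(u)=\Cof(u,\ldots,u).
\]
These tensors are divergence-free by Piola's identity, and they are positive semidefinite when the functions are convex.

Let $A$ be a DPT, and let $f$ and $\chi$ be smooth functions with $\chi$ compactly supported. Testing $A$ against the vector field $\chi\nabla f-f\nabla\chi$ gives
\begin{equation}\label{Green}
\int \chi\,\nabla^2f:dA=\int f\,\nabla^2\chi:dA.
\end{equation}
For a continuous function $f$, we denote by $\Delta_Af$ the distribution whose value on $\chi$ is the right-hand side. It is continuous under locally uniform convergence of $f$ together with weak convergence of $A$. If $f$ is convex, then $\Delta_Af$ is a positive measure.

\subsection{}

The next statement is the real version of the construction of Bedford and Taylor \cite{BT}; see also \cite{Lagerberg}. We include the short proof.

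\begin{proposition}\label{Continuity}
The mixed cofactor has a unique extension to locally convex functions that takes locally uniformly convergent sequences to weakly convergent sequences. Its values are DPTs, and
\begin{equation}\label{Exchange}
\Delta_{\Cof(f,u_2,\ldots,u_{n-1})}\,g=\Delta_{\Cof(g,u_2,\ldots,u_{n-1})}\,f
\end{equation}
for all locally convex functions $f,g,u_2,\ldots,u_{n-1}$.
\end{proposition}

\begin{proof}
Let $W$ be a positive semidefinite matrix, and let $q$ be the quadratic form with Hessian $W$. For smooth convex functions, the symmetry of $\mathrm{D}$ and \eqref{Green} give
\begin{equation}\label{Parts}
\int\chi\,W:\Cof(u_1,u_2,\ldots,u_{n-1})\,dx=\int u_1\,\nabla^2\chi:\Cof(q,u_2,\ldots,u_{n-1})\,dx.
\end{equation}
Take $W=I$ and apply this identity to each $u_i$ in turn. We find that the mass of a mixed cofactor on a compact set is bounded in terms of the supremum norms of the $u_i$ on a neighborhood of that set. With this bound, \eqref{Parts} shows that its left-hand side is a Lipschitz function of each $u_i$ for the supremum norm on such a neighborhood, as long as all the functions remain bounded there. The extension is therefore obtained by mollification. Identity \eqref{Exchange} holds pointwise for smooth functions, by the symmetry of $\mathrm{D}$, and it passes to the limit.
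\end{proof}

We write $\overline{A}$ for the mean value of a periodic tensor $A$. A smooth function $u_i$ with periodic Hessian is the sum of a quadratic polynomial with Hessian $H_i=\overline{\nabla^2u_i}$ and a periodic function. If the Hessians of $u_1,\ldots,u_{n-1}$ have a common lattice of periods, then integration by parts on the quotient torus gives
\begin{equation}\label{Mean}
\overline{\Cof(u_1,\ldots,u_{n-1})}=\Cof(H_1,\ldots,H_{n-1}).
\end{equation}

\section{Mixed cofactors along a line}\label{SectionLine}

\subsection{}

From now on $n\ge 3$. In this section we use coordinates $(y,z)\in\R^{n-1}\times\R$, and $L$ is the line $\{y=0\}$ with unit direction $e$. We fix a smooth function $0\le\eta\le1$ on $\R^{n-1}$ that is supported in the unit ball and equal to $1$ near the origin, and we set
\[
\eta_r(y)=\eta(y/r),\qquad \psi_r(y)=\sqrt{|y|^2+r^2}.
\]
The Hessian of $\psi_r$ in the variable $y$ satisfies
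\begin{equation}\label{Psi}
0\le\nabla_y^2\psi_r\le\frac{1}{|y|}\,I\quad\text{for $y\neq 0$},\qquad \nabla_y^2\psi_r\ge\frac{1}{3r}\,I\quad\text{for $|y|\le r$}.
\end{equation}

\begin{lemma}\label{Tangent}
The restriction to $L$ of any DPT $E$ is a scalar measure times $e\otimes e$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $e^\perp$, and let $\varphi(z)\ge0$ be a test function. The gradient of the vector field $\varphi(z)\eta_r(y)(y,0)$ is equal to $\varphi\,\Pi$ on $L$, is bounded uniformly for $r\le 1$, and vanishes for $|y|\ge r$. Letting $r$ tend to zero, we get $\int_L\varphi\,\Pi:dE=0$. The assertion follows because $E$ is positive semidefinite.
\end{proof}

The following lemma is an analogue of Demailly's comparison theorem for Lelong numbers \cite[Section III.7]{DemaillyBook}.

\begin{lemma}\label{Comparison}
Let $u_1,\ldots,u_{n-1}$ be convex functions on $\R^n$, and set
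\[
A=\Cof(u_1,u_2,\ldots,u_{n-1}),\qquad E=\Cof(|y|,u_2,\ldots,u_{n-1}).
\]
If $A\ge[L]$, then on each bounded open set we have $E\ge c\,[L]$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $z$ range over a bounded interval, and let $r\le1$. Suppose first that the $u_i$ are smooth. The $zz$-entry of $\Cof(f,u_2,\ldots,u_{n-1})$ is the mixed discriminant of the Hessians of $f,u_2,\ldots,u_{n-1}$ in the variable $y$. It can therefore be written as $\nabla_y^2f:P$, where $P$ depends only on $u_2,\ldots,u_{n-1}$ and is a DPT on each hyperplane $\{z=\text{constant}\}$. Applying \eqref{Green} on such a hyperplane, and then \eqref{Psi}, we obtain
\begin{align*}
\int\eta_r\,\nabla_y^2u_1:P\,dy&=\int\big(u_1(y,z)-u_1(0,z)\big)\,\nabla_y^2\eta_r:P\,dy\\
&\le\frac{C}{r}\int_{|y|\le r}\tr P\,dy\ \le\ 3C\int_{|y|\le r}\nabla_y^2\psi_r:P\,dy.
\end{align*}
Here $C$ depends only on $\eta$ and on a local Lipschitz constant of $u_1$.

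Set $E^r=\Cof(\psi_r,u_2,\ldots,u_{n-1})$. Fix $s>0$ and a test function $\varphi(z)\ge0$ supported in the chosen interval. If $r$ is so small that $\eta_s=1$ on $\{|y|\le r\}$, the above gives
\[
\int\varphi\,\eta_r\,dA_{zz}\le3C\int\varphi\,\eta_s\,dE^r_{zz}.
\]
By mollification and Proposition \ref{Continuity}, this inequality holds for arbitrary convex $u_i$. Its left-hand side is then at least $\int\varphi\,dz$, by the assumption on $A$. Letting first $r$ and then $s$ tend to zero, we get
\[
\int\varphi\,dz\le3C\int_L\varphi\,dE_{zz}.
\]
We conclude by Lemma \ref{Tangent}.
\end{proof}

\subsection{}

We can now prove the obstruction stated in the introduction.

\begin{theorem}\label{Line}
Let $u_1,\ldots,u_{n-1}$ be convex functions on $\R^n$ with mixed cofactor $A$. If $A-[L]$ has a locally bounded density in a neighborhood of $L$, then $A$ is a scalar measure times $e\otimes e$.
\end{theorem}

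\begin{proof}
The restriction of $A$ to $L$ is $[L]$, so $A\ge[L]$. Let $E$ be as in Lemma \ref{Comparison}. On a bounded open set, every smooth convex function $f$ satisfies
\[
\Delta_Ef\ge c\,\Delta_{[L]}f.
\]
By mollification, the same inequality holds for $f=u_1$. The measure $\Delta_{[L]}u_1$ is the second derivative of the restriction of $u_1$ to $L$.

On the other hand, \eqref{Exchange} gives
\[
\Delta_Eu_1=\Delta_A|y|=\lim_{r\to0}\nabla^2\psi_r:A.
\]
We have $\nabla^2\psi_r:[L]=0$, since $\psi_r$ does not depend on $z$. By \eqref{Psi}, the measures $\nabla^2\psi_r:A$ are therefore bounded near each point of $L$ by a fixed multiple of $|y|^{-1}\,dy\,dz$. This majorant is locally finite because $n-1\ge2$, and it gives no mass to $L$. Hence $\Delta_Eu_1$ gives no mass to $L$, and $u_1$ is affine on $L$. By symmetry, every $u_i$ is affine on $L$.

If a convex function on $\R^n$ is affine on $L$ with slope $a$, then all its affine minorants have slope $a$ in the direction $e$, and so does the function itself. Thus the Hessians of the mollifications of the $u_i$ annihilate $e$. If $\xi$ is orthogonal to $e$, then $\xi\otimes\xi$ annihilates $e$ as well, and the mixed discriminant of $n$ matrices with a common null vector is zero. It follows that $(\xi\otimes\xi):A=0$ for all such $\xi$.
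\end{proof}

\section{Rigid balanced graphs}\label{SectionGraph}

\subsection{}

We use a strong form of extremality, close to the one in \cite[Section 2]{BH}.

\begin{definition}
A nonzero DPT $G$ on $\R^n$ is \emph{rigid} if every DPT on $\R^n$ whose support is contained in the support of $G$ is a constant multiple of $G$.
\end{definition}

\begin{lemma}\label{Trivalent}
Let $G$ be the tensor of a connected, locally finite, balanced graph embedded in $\R^n$. If each vertex lies on exactly three edges, no two of which are parallel, then $G$ is rigid.
\end{lemma}

\begin{proof}
Let $E$ be a DPT supported on the graph. By Lemma \ref{Tangent}, on the interior of an edge $\sigma$ with direction $e$ it is a scalar measure times $e\otimes e$. Testing against the vector fields $\chi e$ shows that $E=w'_\sigma[\sigma]$ there, for a constant $w'_\sigma$. The tensor $E$ has no atom at a vertex $p$, as one sees by testing against $\chi((x-p)/r)(x-p)$ with $\chi(0)=1$ and letting $r$ tend to zero. Therefore $E=\sum w'_\sigma[\sigma]$, and the weights $w'_\sigma$ are balanced.

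The three outgoing unit vectors at a vertex satisfy only one linear relation up to scale, and it is given by the weights $w_\sigma$ of $G$. The ratio $w'_\sigma/w_\sigma$ thus takes the same value on adjacent edges, and it is constant because the graph is connected.
\end{proof}

\subsection{}

We index the coordinates of $\R^n$ and the standard basis vectors $e_k$ by the integers modulo $n$. Given distinct nonzero elements $t_1,t_2,\ldots$ of $\R/\Z$, we define closed geodesics
\[
L_k=\big\{x\in\R^n/\Z^n\mid x_{k+s}=t_{k+s}\ \text{for}\ s=1,\ldots,n-1\big\},\qquad k\ge0.
\]
The geodesic $L_k$ has direction $e_k$. We write $[L_k]$ for the periodic DPT on $\R^n$ given by the lines lying above it.

\begin{lemma}\label{Chain}
For $k<l$, the geodesics $L_k$ and $L_l$ meet in one point if $l=k+1$, and they are disjoint otherwise.
\end{lemma}

\begin{proof}
At least $n-2\ge1$ coordinates are constant on both geodesics. As the $t_i$ are distinct, the two values of such a coordinate agree only if they are given by the same index. So if the geodesics meet, the sets $\{k+1,\ldots,k+n-1\}$ and $\{l+1,\ldots,l+n-1\}$ have at least $n-2$ common elements, which forces $l=k+1$. In that case the intersection is the point with coordinates $x_{k+s}=t_{k+s}$ for $s=1,\ldots,n$.
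\end{proof}

Choose the $t_i$ independently and uniformly at random. For each $k$, the geodesics $L_k,L_{k+n},L_{k+2n},\ldots$ are independent and identically distributed, and the expectation of $[L_k]$ is $e_k\otimes e_k\,dx$. By the strong law of large numbers, we may fix distinct nonzero $t_i$ such that
\[
F_N:=[L_0]+\frac1N\sum_{k=1}^{nN}[L_k]\quad\text{converges weakly to}\quad G_\infty:=[L_0]+I\,dx.
\]
Theorem \ref{Line}, applied to one of the lines above $L_0$, has the following consequence.

\begin{corollary}\label{NotMixed}
The tensor $G_\infty$ is not the mixed cofactor of convex functions on $\R^n$.
\end{corollary}

The support of $F_N$ is connected in $\R^n$. Indeed, its image in the torus is connected by Lemma \ref{Chain}, and that image contains loops generating the fundamental group of the torus. By the same lemma, no point lies on three lines of $F_N$.

\subsection{}

The tensor $F_N$ is not rigid, since the weights of two crossing lines can be changed independently. We tie them together by replacing each crossing with a small rhombus.

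\begin{proposition}\label{Graphs}
There are rigid $\Z^n$-periodic balanced graphs $G_N$ such that
\[
\overline{G_N}=I+e_0\otimes e_0\quad\text{and}\quad\lim_{N\to\infty}G_N=G_\infty.
\]
\end{proposition}

\begin{proof}
Suppose that two lines of $F_N$, with orthogonal unit directions $e,e'$ and weights $a,b$, cross at a point $p$. Delete the open segment with endpoints $p\pm\varepsilon ae$ and the open segment with endpoints $p\pm\varepsilon be'$. Then insert the four sides of the rhombus spanned by these endpoints, each with weight $\frac12\sqrt{a^2+b^2}$. The balancing condition at $p+\varepsilon ae$ is the identity
\[
ae+\tfrac12(be'-ae)+\tfrac12(-be'-ae)=0,
\]
and the other three vertices are balanced in the same way.

Perform this operation at every crossing. For small $\varepsilon$, the changes take place in disjoint balls, each of which meets only the two lines concerned. The resulting graph $G_N$ is periodic, connected, and trivalent, and no two edges at a vertex are parallel. It is rigid by Lemma \ref{Trivalent}.

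Each operation adds a compactly supported divergence-free tensor. Such a tensor has integral zero, as one sees by testing against linear vector fields, and hence $\overline{G_N}=\overline{F_N}=I+e_0\otimes e_0$. Finally, the total variation of $G_N-F_N$ on the torus is at most $1/N$ if $\varepsilon$ is small enough.
\end{proof}

\subsection{}

We need a form of Milman's argument in which the tensors are defined on growing domains. Let $B_k$ be the open ball of radius $k$ centered at the origin, and fix a smooth compactly supported function $\rho\ge0$ such that
\[
\sum_{p\in\Z^n}\rho(x+p)=1\quad\text{for all $x$}.
\]
For a DPT $A$ defined near the supports of $f$ and $\rho$, we set
\[
\langle f,A\rangle=\int f\,d(\tr A),\qquad\theta(A)=\frac{\langle\rho,A\rangle}{n+1}.
\]
If $A$ is $\Z^n$-periodic, then the integral of any translate of $\rho$ against $A$ is $\overline A$. In particular, $\theta(G_N)=1$.

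\begin{lemma}\label{Selection}
Let $G$ be one of the graphs $G_N$. There are continuous functions $f_k\ge0$, compactly supported in $B_{k+1}$, with the following properties:
\begin{enumerate}[(1)]
\item We have $\langle f_k,G\rangle\le1/4$ for all $k$.
\item If $A_k$ is a DPT on $B_{k+1}$ with $\theta(A_k)>0$ and $\langle f_k,A_k\rangle\le\theta(A_k)$ for infinitely many $k$, then $A_k/\theta(A_k)$ converges weakly to $G$ along these $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi_m\ge0$ be a continuous function that is equal to $1$ on $B_m$ and compactly supported in $B_{m+1}$. Write $|G|$ for the support of $G$, and set
\[
f_k=k\,\chi_k\,\dist(\,\cdot\,,|G|)+\sum_{m=1}^k\frac{2^{-m-2}}{1+\langle\chi_m,G\rangle}\,\chi_m.
\]
The first property is clear. Under the assumptions of the second, the sum over $m$ bounds the mass of $A_k/\theta(A_k)$ on each fixed ball independently of $k$. The first term of $f_k$ shows that every subsequential limit is supported in $|G|$. Such a limit is a DPT on $\R^n$ at which $\theta$ takes the value $1$, so it is equal to $G$ by rigidity.
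\end{proof}

\begin{corollary}\label{Single}
Let $G$ be one of the graphs $G_N$, and let $\mathscr{A}_k$ be a set of DPTs on $B_{k+1}$ that is stable under multiplication by positive numbers. Suppose that, for every $k$, the restriction of $G$ to $B_{k+1}$ lies in the closed convex cone generated by $\mathscr{A}_k$. Then $G$ is the weak limit of a sequence $A_k\in\mathscr{A}_k$.
\end{corollary}

\begin{proof}
For large $k$, the continuous linear functional $\theta-\langle f_k,\cdot\,\rangle$ is positive at $G$. It is therefore positive at some element of $\mathscr{A}_k$, and Lemma \ref{Selection} applies.
\end{proof}

\section{Compactness of the potentials}\label{SectionCompact}

\subsection{}

A bound on $\Cof(u)$ does not imply a bound on $u$, because a function of one variable has zero cofactor. We first show that this degeneration does not occur in sequences converging to $G_\infty$.

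\begin{proposition}\label{LocalCompact}
There is no sequence of smooth convex functions $u_j$, defined on balls exhausting $\R^n$, such that $\Cof(u_j)$ converges weakly to $G_\infty$.
\end{proposition}

\begin{proof}
Suppose that there is such a sequence, and set $A_j=\Cof(u_j)$. After subtracting affine functions, we may assume that $u_j\ge0$ and $u_j(0)=0$. We claim that the $u_j$ are locally uniformly bounded. Granting this, a subsequence converges locally uniformly to a convex function $u$ on $\R^n$ with $\Cof(u)=G_\infty$, contrary to Corollary \ref{NotMixed}.

Apply the isoperimetric inequality to the image of $B_r$ under the gradient of $u_j+\varepsilon|x|^2$, and let $\varepsilon$ tend to zero. With $\nu$ the unit normal of the sphere, this gives
\[
\int_{B_r}\det\nabla^2u_j\,dx\le C_n\Big(\int_{\partial B_r}|A_j\nu|\Big)^{\frac n{n-1}}\le C_n\Big(\int_{\partial B_r}\tr A_j\Big)^{\frac n{n-1}}.
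\]
In any interval $[R,R+1]$ there is a radius $r$ for which the last integral is at most the mass of $\tr A_j$ on $B_{R+1}$. Hence the functions
\[
\nabla^2u_j:A_j=n\det\nabla^2u_j
\]
are locally bounded in $L^1$.

Assume that the claim is false. Then, for some $R$, the numbers $M_j=\max_{\overline{B}_R}u_j$ tend to infinity along a subsequence. Set $v_j=u_j/M_j$. Passing to a further subsequence, we may assume that $v_j$ converges in $[0,\infty]$ at every rational point. Let $Q$ be the interior of the convex hull of the rational points at which the limit is finite. Then $Q$ contains $B_R$, and $v_j$ converges locally uniformly on $Q$ to a convex function $v\ge0$ with $v(0)=0$.

Outside $\overline Q$, the functions $v_j$ tend to infinity locally uniformly. Indeed, if $x_j\to x$ and $v_j(x_j)$ is bounded along a subsequence, then by convexity the limit is finite at all rational points interior to the convex hull of $B_R\cup\{x\}$, and so $x\in\overline Q$. It follows that the functions
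\[
\varphi_j=\frac{v_j}{1+v_j}
\]
take values in $[0,1]$ and converge, locally uniformly outside $\partial Q$, to the function $\varphi$ that is equal to $v/(1+v)$ on $Q$ and to $1$ outside $\overline Q$.

Let $\Omega$ be the complement in $\R^n$ of the lines above $L_0$. This open set contains the origin, and it is connected because $n\ge3$. We have $\nabla^2\varphi_j\le\nabla^2v_j$. Thus, for any test function $\chi\ge0$ on $\Omega$, identity \eqref{Green} gives
\[
\int\varphi_j\,\nabla^2\chi:A_j\,dx\le\frac1{M_j}\int\chi\,\nabla^2u_j:A_j\,dx\longrightarrow0.
\]
On $\Omega$ the positive measures $A_j$ converge to $I\,dx$, which gives no mass to $\partial Q$. We may therefore pass to the limit and obtain $\int\varphi\,\Delta\chi\,dx\le0$. So $\varphi$ agrees almost everywhere with a nonnegative superharmonic function on $\Omega$. It is continuous near the origin and vanishes at the origin, and hence it is zero almost everywhere by the minimum principle. This means that $Q=\R^n$ and that $v_j$ tends to zero uniformly on $\overline B_R$, where its maximum is $1$. This contradiction proves the claim.
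\end{proof}

\subsection{}

For the periodic problem, we start with constant matrices. Alexandrov's inequality \cite[Section 5.5]{Schneider} states that
\begin{equation}\label{Alexandrov}
\mathrm{D}(U,W,\mathbf{H})^2\ge\mathrm{D}(U,U,\mathbf{H})\,\mathrm{D}(W,W,\mathbf{H})
\end{equation}
for positive semidefinite matrices $U,W$ and any list $\mathbf{H}$ of $n-2$ positive semidefinite matrices.

\begin{lemma}\label{Matrices}
Let $H_1,\ldots,H_{n-1}$ be positive semidefinite matrices, and let $\delta>0$. If the matrix $S=\Cof(H_1,\ldots,H_{n-1})$ is nonzero and satisfies $S\ge\delta\,(\tr S)\,I$, then
\[
\tr S\ge n\,\big(2^{2-n}\delta\big)^{n-1}\,\prod_{i=1}^{n-1}\tr H_i.
\]
\end{lemma}

\begin{proof}
We may assume that each $H_i$ has trace $1$. For a subset $J$ of $T=\{1,\ldots,n-1\}$, let $m(J)$ be the mixed discriminant of the matrices $H_i$ with $i\in J$ and of $n-|J|$ copies of $I$. Then $m(\varnothing)=1$ and $n\,m(T)=\tr S$. Since $H_i\le I$, we have $m(J)\ge m(T)>0$ for all $J$.

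The assumption on $S$ gives $\mathrm{D}(H_k,H_1,\ldots,H_{n-1})\ge\delta\,m(T)$ for each $k\in T$. Applying \eqref{Alexandrov} with $U=H_k$, $W=I$, and the remaining $H_i$ as $\mathbf{H}$, we get
\begin{equation}\label{Top}
m(T)\ge\delta\,m(T\setminus k).
\end{equation}

Next, let $k$ and $l$ be distinct elements of $T\setminus J$. Apply \eqref{Alexandrov} with
\[
U=\frac{H_k}{m(J\cup k)}+\frac{H_l}{m(J\cup l)},\qquad W=I,
\]
and with $\mathbf{H}$ consisting of the $H_i$ for $i\in J$ and of copies of $I$. The left-hand side is $4$. Keeping only the cross term of $\mathrm{D}(U,U,\mathbf{H})$, we obtain
\begin{equation}\label{Reverse}
\frac{m(J\cup k\cup l)}{m(J\cup l)}\le2\,\frac{m(J\cup k)}{m(J)},
\end{equation}
which is an instance of the reverse Khovanskii--Teissier inequality \cite{LX}. By \eqref{Top} and at most $n-2$ applications of \eqref{Reverse}, every ratio $m(J\cup k)/m(J)$ with $k\notin J$ is at least $2^{2-n}\delta$. The number $m(T)$ is a product of $n-1$ such ratios.
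\end{proof}

\subsection{}

On a large cover of the torus, the mass of a tensor might be concentrated on a small proportion of the unit cubes. We exclude this with Serre's inequality \cite[Theorem 2.1]{Serre}, which says that every smooth periodic DPT $E$ satisfies
\begin{equation}\label{SerreInequality}
\overline{(\det E)^{1/(n-1)}}\le\big(\det\overline E\,\big)^{1/(n-1)}.
\end{equation}

\begin{proposition}\label{PeriodicCompact}
There is a constant $K$, depending only on $n$, with the following property. If $G_N\in\mathscr{M}$, then there are convex functions $v_1,\ldots,v_{n-1}$ on $\R^n$ such that
\[
G_N=\Cof(v_1,\ldots,v_{n-1})\quad\text{and}\quad0\le v_i(x)\le K(1+|x|)^4.
\]
\end{proposition}

\begin{proof}
Write $G=G_N$. The constants $K_1,K_2,K_3$ below depend only on $n$. By Proposition \ref{Continuity}, we may use smooth functions in the definition of $\mathscr{M}$. By Corollary \ref{Single}, we then have
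\[
G=\lim_{j\to\infty}A_j^\sharp,\qquad A_j=\Cof(u_{j,1},\ldots,u_{j,n-1}),
\]
where the $u_{j,i}$ are smooth convex functions on $\R^n$ whose Hessians are periodic under a subgroup $\Lambda_j\subseteq\Z^n$ of finite index. The mean values $\overline{A_j}$ converge to $I+e_0\otimes e_0$. By \eqref{Mean} and Lemma \ref{Matrices}, after multiplying the $u_{j,i}$ by positive numbers with product $1$, we have
\begin{equation}\label{MeanBound}
\overline{\Delta u_{j,i}}\le K_1\quad\text{for all $i$ and all large $j$}.
\end{equation}

Let $f_j$ be the functions of Lemma \ref{Selection}. Replacing $(A_j)$ by a subsequence and renumbering, we may assume that
\[
\langle f_j,A_j^\sharp\rangle\le\frac13\quad\text{and}\quad\theta(A_j^\sharp)\ge\frac56.
\]
Choose $p$ uniformly at random in $\Z^n/\Lambda_j$, and set $A_{j,p}=A_j(\,\cdot+p)$ and $\theta_p=\theta(A_{j,p})$. We say that $p$ is \emph{good} if
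\[
\theta_p\ge\frac14\quad\text{and}\quad\langle f_j,A_{j,p}\rangle\le\theta_p.
\]
The expectation of $A_{j,p}$ is $A_j^\sharp$, and therefore
\begin{equation}\label{FirstMoment}
\mathbb{E}\big[\theta_p\,\mathbf{1}_{\mathrm{good}}\big]\ge\frac56-\frac14-\frac13=\frac14.
\end{equation}

We show that a definite proportion of the $p$ are good. Consider the smooth $\Lambda_j$-periodic DPT
\[
E_j(x)=\int\rho(y-x)\,A_j(y)\,dy,
\]
whose mean value is $\overline{A_j}$. By Lemma \ref{Selection}, for any choice of good elements $p_j$, the tensors $A_{j,p_j}/\theta_{p_j}$ converge weakly to $G$. Hence $E_j(p_j+x)/\theta_{p_j}$ converges to $\overline G\ge I$, uniformly for $x\in[0,1]^n$. As the choice of the $p_j$ is arbitrary, for large $j$ we have
\[
E_j\ge\frac{\theta_p}2\,I\quad\text{on $p+[0,1]^n$, for every good $p$}.
\]
Since $\det\overline{A_j}$ tends to $2$, inequality \eqref{SerreInequality} gives, for large $j$,
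\[
\mathbb{E}\Big[(\theta_p/2)^{\frac n{n-1}}\,\mathbf{1}_{\mathrm{good}}\Big]\le2.
\]
Together with \eqref{FirstMoment} and H\"older's inequality, this shows that $p$ is good with probability at least $16^{-n}$.

By \eqref{MeanBound}, for every positive integer $m$, the integral of $\Delta u_{j,i}$ over $p+[-m,m]^n$ has expectation at most $K_1(2m)^n$. The series $\sum m^{-2}$ converges. By Markov's inequality, we can thus find, for a suitable constant $K_2$ and every large $j$, a good $p_j$ such that
\[
\int_{p_j+[-m,m]^n}\Delta u_{j,i}\,dx\le K_2\,m^{n+2}\quad\text{for all $i$ and all $m\ge1$}.
\]
Let $v_{j,i}$ be the function $u_{j,i}(\,\cdot+p_j)$ minus its tangent affine function at the origin. The norm of its Hessian is at most its Laplacian. By two applications of the $L^1$ Poincar\'e inequality, there is an affine function $\ell$ such that the mean of $|v_{j,i}-\ell|$ on $[-m,m]^n$ is $O(m^4)$. By convexity, $v_{j,i}-\ell$ is $O(m^4)$ on $[-m/2,m/2]^n$, and its gradient at the origin is $O(m^3)$. The implied constants depend only on $n$, and it follows that
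\[
0\le v_{j,i}(x)\le K_3(1+|x|)^4.
\]
Finally, we have $\theta_{p_j}\ge1/4$ and
\[
G=\lim_{j\to\infty}\Cof\big(v_{j,1}/\theta_{p_j},v_{j,2},\ldots,v_{j,n-1}\big).
\]
A subsequence of the potentials converges locally uniformly, and Proposition \ref{Continuity} gives the assertion with $K=4K_3$.
\end{proof}

\section{The approximation problem}\label{SectionLast}

\subsection{}

We first show that the graphs of Proposition \ref{Graphs} cannot be approximated.

\begin{proposition}\label{GraphExample}
For all sufficiently large $N$, the following hold:
\begin{enumerate}[(1)]
\item The restriction of $G_N$ to some ball $B$ does not belong to $\mathscr{S}(B)$.
\item The tensor $G_N$ does not belong to $\mathscr{M}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the first assertion fails for infinitely many $N$. A positive multiple of a cofactor is a cofactor. By Corollary \ref{Single} and mollification, each of these $G_N$ is thus a weak limit of cofactors of smooth convex functions defined on balls exhausting $\R^n$. Since $G_N$ tends to $G_\infty$, a diagonal argument shows that $G_\infty$ is such a limit as well. This contradicts Proposition \ref{LocalCompact}.

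Suppose that the second assertion fails for infinitely many $N$. By Proposition \ref{PeriodicCompact}, each of these $G_N$ is the mixed cofactor of convex functions on $\R^n$ that satisfy local bounds independent of $N$. A subsequence of these functions converges locally uniformly. By Proposition \ref{Continuity}, the tensor $G_\infty$ is the mixed cofactor of their limits. This contradicts Corollary \ref{NotMixed}.
\end{proof}

\subsection{}

The results announced in the introduction now follow from the fact that the two cones are closed.

\begin{theorem}\label{Main}
For every $n\ge 3$, there is a smooth, positive definite, $\Z^n$-periodic DPT on $\R^n$ that does not belong to $\mathscr{M}$ and whose restriction to some ball $B$ does not belong to $\mathscr{S}(B)$.
\end{theorem}

\begin{proof}
Fix $N$ and $B$ as in Proposition \ref{GraphExample}, and let $\kappa_\varepsilon$ be a standard mollifier. The tensors
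\[
G_N*\kappa_\varepsilon+\varepsilon I
\]
are smooth, positive definite, $\Z^n$-periodic DPTs, and they converge weakly to $G_N$ as $\varepsilon$ tends to zero. Since $\mathscr{S}(B)$ and $\mathscr{M}$ are weakly closed, they have the required properties for all small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dual-intro}]
Let $A$ and $B$ be given by Theorem \ref{Main}. After a translation and a dilation, we may assume that $B\subseteq\Omega$, so that the restriction of $A$ to $\Omega$ does not belong to $\mathscr{S}(\Omega)$. The Hahn--Banach theorem gives a smooth compactly supported field of symmetric matrices $\Phi$ on $\Omega$ that is nonnegative on $\mathscr{S}(\Omega)$ and satisfies $\int\Phi:A\,dx<0$. For every $X\in C_c^\infty(\Omega,\R^n)$, we have
\[
\int\big(\Phi+\nabla X+(\nabla X)^T\big):A\,dx=\int\Phi:A\,dx<0.
\]
Hence $\Phi+\nabla X+(\nabla X)^T$ is not everywhere positive semidefinite.
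\end{proof}

\begin{remark}\label{Open}
We do not know whether every DPT on a ball is a weak limit of sums of mixed cofactors when no periodicity is imposed on the potentials. Sections \ref{SectionLine} and \ref{SectionGraph} apply to this question without change. What is missing for a negative answer is the analogue of Proposition \ref{LocalCompact} for $n-1$ different functions.
\end{remark}

\end{document}
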